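\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\J}{\mathbb{J}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\hf}{\widehat{f}_n}
\newcommand{\hm}{\widehat{m}_n}
\newcommand{\hu}{\widehat{u}}
\newcommand{\hv}{\widehat{v}}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\epsilon}{\varepsilon}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
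\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Alph{assumption}}

\begin{document}

\title[Inference in S-shaped regression]{Inference for the inflection point of an S-shaped regression function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{limit distribution theory, confidence interval, inflection point, least squares, shape constraints}

\begin{abstract}
A regression function $f_0$ is S-shaped if it is nondecreasing, convex to the left of an inflection point $m_0$, and concave to its right. The inflection point $\hm$ of the S-shaped least squares estimator (LSE) is known to attain the minimax rate up to a logarithmic factor. Feng, Chen, Han, Carroll and Samworth (2022) asked whether this factor can be removed, whether $\hm$ has a limit distribution, and how to carry out inference for $m_0$ and $f_0(m_0)$. We answer these three questions. If $f_0$ has local smoothness index $\alpha$ at $m_0$ and the errors have finite variance, then $n^{1/(2\alpha+1)}(\hm-m_0)$ has a nondegenerate symmetric limit. If the error distribution is also continuous, the LSE has a spurious jump at $\hm$, with one long linear piece on each side. Writing $\hu$ and $\hv$ for the outer endpoints of these pieces, we prove that the locally normalized error satisfies
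\[
\frac{\hm-m_0}{\hv-\hu}\rightsquigarrow \M_\alpha ,
\]
where $\M_\alpha$ has a continuous law that depends only on $\alpha$. This gives a confidence interval for $m_0$ with asymptotically exact coverage and length of optimal order. It involves no tuning parameter and no estimate of the noise level, the design density or any derivative of $f_0$. We obtain similar pivots for $f_0(m_0)$ and for the peak growth rate $f_0'(m_0)$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
Suppose we observe
\begin{equation}\label{model}
Y_i=f_0(X_i)+\xi_i,\qquad 1\le i\le n,
\end{equation}
at fixed points $X_1<\dots<X_n$ of $[0,1]$, with i.i.d.\ centered errors of variance $\sigma^2$. The function $f_0$ is \emph{S-shaped}: it is nondecreasing, and for some \emph{inflection point} $m_0$ it is convex on $[0,m_0]$ and concave on $[m_0,1]$. An S-shaped function may jump at its inflection point. Growth curves and production functions are standard examples. In such applications one wants to know when growth peaks, at what level, and how fast it is then. Our targets are therefore $m_0$, $f_0(m_0)$ and $f_0'(m_0)$.

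Inflection points have been estimated by local polynomials \cite{KS} and by shape-restricted splines \cite{LM}, which require a bandwidth or a set of knots. Multiscale confidence regions \cite{DKM} give conservative statements, at a logarithmic price in length. Feng, Chen, Han, Carroll and Samworth \cite{F} introduced the least squares estimator (LSE)
\[
\hf\in\mathop{\mathrm{arg\,min}}_{f:\ \text{S-shaped}}\ \sum_{i=1}^n\big(Y_i-f(X_i)\big)^2 ,
\]
which needs no tuning, and gave an efficient algorithm for this nonconvex problem. The closest result to ours is \cite[Theorem 7]{F}. It states that, for sub-Gaussian errors and $f_0$ of local smoothness index $\alpha$ at $m_0$, the inflection point $\hm$ of $\hf$ satisfies
\begin{equation}\label{known}
\hm-m_0=\mathcal{O}_{\mathbf P}\big((\log n/n)^{1/(2\alpha+1)}\big).
\end{equation}
The same paper proves a local asymptotic minimax lower bound of order $n^{-1/(2\alpha+1)}$. Its concluding discussion poses the problems of closing the logarithmic gap, of finding the limit laws of $\hm$ and $\hf(m_0)$, and of quantifying the uncertainty about $m_0$ and $f_0(m_0)$. To our knowledge these problems have remained open.

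We first remove the logarithm and find the limit law (Theorem \ref{thm:limit}). In the canonical case $f_0'''(m_0)<0$, where $\alpha=3$, and for a design with density $\pi$, the result reads
\begin{equation}\label{intro:limit}
\bigg(\frac{n\,\pi(m_0)f_0'''(m_0)^2}{36\,\sigma^2}\bigg)^{1/7}(\hm-m_0)\rightsquigarrow \T_3 .
\end{equation}
Here $\T_3$ is a universal random variable, and the errors need only a finite variance. Using \eqref{intro:limit} directly for inference would require an estimate of a third derivative, and would bring back the tuning that the LSE avoids.

Deng, Han and Sen \cite{DHS} met the same obstacle in convex regression. They observed that the length of a linear piece of the LSE is the scale at which bias and noise balance. An error normalized by this length, which they call a \emph{locally normalized error} (LNE), then has a pivotal limit. We carry this idea over to the inflection point.

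The obvious candidate for the normalization is the steepest linear piece of $\hf$, which contains $\hm$. It turns out to be far too short. Heuristically, concentrating a given rise from an interval of length $\ell$ into a well-placed step costs order $\ell$ in squared error, and gains order $\sqrt\ell$ from the noise. We prove that the steepest piece indeed joins two consecutive design points, so that $\hf$ effectively \emph{jumps} at $\hm$ even when $f_0$ is smooth (Theorem \ref{thm:shape}). The scale is carried by the two neighbouring pieces. If $\hu$ and $\hv$ are their outer endpoints, then for continuously distributed errors (Theorem \ref{thm:pivot})
\begin{equation}\label{intro:pivot}
\frac{\hm-m_0}{\hv-\hu}\rightsquigarrow\M_\alpha ,
\end{equation}
and the law of $\M_\alpha$ depends only on $\alpha$. Consequently
\[
\big[\hm-c_\delta(\hv-\hu),\ \hm+c_\delta(\hv-\hu)\big]
\]
is an asymptotically exact $1-\delta$ confidence interval (CI) for $m_0$, where $c_\delta$ is the $(1-\delta)$-quantile of $|\M_\alpha|$. The jump has a use as well: its height reveals the local noise level, and leads to a pivot for $f_0'(m_0)$ that does not involve $\sigma$ (Theorem \ref{thm:level}).

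Local normalization originates in the work of Deng, Han and Zhang \cite{DHZ} on isotonic regression; see \cite{Ren} for a recent use in additive monotone models. In \cite{DHZ,DHS} it is applied to estimators whose limit theory was already available, for convex regression from \cite{Mam,GJWa,GJWb}. Here the limit theory has to be built, and two new difficulties arise. First, the constraint set is not convex, so first-order conditions of the kind used in \cite{GJWa} cannot by themselves select the global minimizer. We must compare competing fits on the whole line, where each has infinite squared error. Second, kinks at a microscopic distance from the jump would leave no trace in the limit function, but would invalidate \eqref{intro:pivot}. They have to be excluded in the discrete model.

Section \ref{sec:limit} develops the limit distribution theory, and Section \ref{sec:pivot} the pivots and CIs. Section \ref{sec:rw} states the random walk estimate that excludes microscopic kinks. The appendices contain the proofs. All results concern a fixed $f_0$ and a fixed design.

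\subsection{Notation}
We write $[\theta\pm c]=[\theta-c,\theta+c]$, $x_+=\max(x,0)$, and $|I|$ for the length of an interval $I$. Weak convergence is denoted by $\rightsquigarrow$, and $\B$ is a standard two-sided Brownian motion. A \emph{kink} of a function is a point in no neighbourhood of which the function is affine. Derivatives are right derivatives. Constants $C$ may change from line to line.

For $m\in\R$, let $\cS_m$ be the class of $g:\R\to\R$ that are convex on $(-\infty,m)$, concave on $(m,\infty)$, and satisfy $g(m-)\le g(m)=g(m+)$. Put $\cS=\bigcup_m\cS_m$. A \emph{path} is a continuous $W:\R\to\R$ with $W(0)=0$ and $W(t)=\mathcal O(|t|)$ as $|t|\to\infty$. A function $w$ of locally bounded variation is \emph{rapidly decaying} if $w(\pm\infty)=0$ and $\int|t|^k\,|dw|(t)<\infty$ for all $k\ge0$.

\section{Limit distribution theory for the S-shaped LSE}\label{sec:limit}

\subsection{Assumptions and the estimator}
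For $\alpha\in(0,1)\cup(1,\infty)$ put
\[
g_\alpha(t)=\sgn(1-\alpha)\,\sgn(t)\,|t|^\alpha .
\]
This function is odd, and $g_\alpha'(t)$ is strictly decreasing in $|t|$.

\begin{assumption}\label{A}
The function $f_0$ is S-shaped with inflection point $m_0\in(0,1)$. For some $\alpha\in(0,1)\cup(1,\infty)$ and $\kappa_0>0$,
\[
f_0(m_0+h)=f_0(m_0)+s_0h+\kappa_0\,g_\alpha(h)+o(|h|^\alpha)\qquad(h\to0),
\]
where $s_0=f_0'(m_0)$ if $\alpha>1$ and $s_0=0$ if $\alpha<1$.
\end{assumption}

This is the local smoothness condition of \cite{F}. It implies that $f_0$ is not affine on either side of $m_0$, so the inflection point is unique. For $\alpha>1$ it also implies $s_0>0$. If $f_0$ is $C^3$ near $m_0$ with $f_0'''(m_0)<0$, then $\alpha=3$ and $\kappa_0=|f_0'''(m_0)|/6$.

\begin{assumption}\label{B}
There is a distribution function $F$ on $[0,1]$, with a positive density $\pi$ that is continuous at $m_0$, such that $n\{F(X_{i+1})-F(X_i)\}\to1$ uniformly in $i$.
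\end{assumption}

\begin{assumption}\label{C}
The errors are i.i.d., with a fixed law of mean $0$ and variance $\sigma^2\in(0,\infty)$.
\end{assumption}

An LSE exists \cite[Proposition 1]{F} but need not be unique. We take any measurable choice, interpolate its fitted values linearly, and extend it by constants outside $[X_1,X_n]$. The result is again S-shaped, and its kinks are always understood to lie in $(X_1,X_n)$. Let $[\hm,\hm^+]$ be the \emph{steepest piece}, that is, the maximal interval on which the slope of $\hf$ is largest. Its points are the inflection points of $\hf$. Under Assumptions \ref{A}--\ref{C}, \cite[Proposition 2]{F} gives
\begin{equation}\label{consistency}
|\hm-m_0|+|\hm^+-m_0|+\sup_{[0,1]}|\hf-f_0|\to0\quad\text{in probability.}
\end{equation}
Apart from existence, this is the only result on the LSE that our proofs import.

\subsection{The limit process}
The local limit of $\hf$ is a convex-concave least squares fit to $g_\alpha$ observed in white noise. Since the criterion is infinite on $\R$, we define the fit through perturbations.

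\begin{definition}\label{def}
Given a path $W$ and $g\in\cS_m$, let
\[
R(t)=W(t)-W(m)+\int_m^t(g_\alpha-g),\qquad D(t)=\int_m^tR .
\]
The pair $(g,m)$ is a \emph{solution for $W$} if the following hold.
\begin{enumerate}
\item[(S1)] $g(t)/g_\alpha(t)\to1$ as $|t|\to\infty$.
\item[(S2)] $(t-m)D(t)\ge0$ for all $t$, and $D$ vanishes at every kink of $g$.
\item[(S3)] For every rapidly decaying $w$ with $g+w\in\cS$,
\[
\Delta(w)\equiv\frac12\int w^2+\int R\,dw\ \ge\ 0 .
\]
\end{enumerate}
\end{definition}

Condition (S2) is a two-sided counterpart of the invelope conditions of \cite{GJWa}. The quantity $\Delta(w)$ is the change in the least squares criterion when $g$ is replaced by $g+w$. In (S3) the inflection point is allowed to move.

\begin{theorem}\label{thm:process}
For almost every path of $\B$ there is exactly one solution $(\G_\alpha,\T_\alpha)$. The law of $\T_\alpha$ is symmetric. Almost surely,
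\[
\J_\alpha\equiv\G_\alpha(\T_\alpha)-\G_\alpha(\T_\alpha-)>0,
\]
and $\G_\alpha$ is affine near $0$. In particular $\Prob(\T_\alpha=0)=0$.
\end{theorem}

\subsection{The limit distribution}
The horizontal and vertical scales of the problem are
\[
r_n=\bigg(\frac{\sigma^2}{n\,\pi(m_0)\kappa_0^2}\bigg)^{1/(2\alpha+1)},\qquad \beta_n=\kappa_0r_n^\alpha .
\]

\begin{theorem}\label{thm:limit}
Under Assumptions \ref{A}--\ref{C}, $\hm^+-\hm=o_{\mathbf P}(r_n)$ and
\[
\bigg(\frac{\hm-m_0}{r_n},\ \frac{\hf(m_0)-f_0(m_0)}{\beta_n},\ \frac{\hf'(m_0)-s_0}{\beta_n/r_n}\bigg)
\rightsquigarrow\big(\T_\alpha,\ \G_\alpha(0),\ \G_\alpha'(0)\big).
\]
\end{theorem}

Theorems \ref{thm:process} and \ref{thm:limit} are proved in Appendix \ref{app:limit}. They show that every inflection point of $\hf$ converges at the exact rate $n^{-1/(2\alpha+1)}$, which matches the lower bound in \cite{F}. Thus neither the logarithm in \eqref{known} nor the sub-Gaussian condition is needed.

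\section{Asymptotically pivotal LNE theory: S-shaped regression}\label{sec:pivot}

\subsection{The LSE near its inflection point}
Let $\hu$ be the last kink of $\hf$ strictly to the left of $\hm$, and $\hv$ the first kink strictly to the right of $\hm^+$. If there is no such kink, use $X_1$ or $X_n$. Let $\widehat J=\hf(\hm^+)-\hf(\hm)$ be the rise over the steepest piece. To control these quantities we need one more condition.

\begin{assumption}\label{D}
The error distribution has no atoms.
\end{assumption}

\begin{theorem}\label{thm:shape}
\begin{enumerate}
\item Almost surely, $\T_\alpha$ is a strict local minimizer of $\B$, and $\G_\alpha$ has a last kink $\U_\alpha$ in $(-\infty,\T_\alpha)$ and a first kink $\V_\alpha$ in $(\T_\alpha,\infty)$.
\item Under Assumptions \ref{A}--\ref{D}, $\hm$ and $\hm^+$ are consecutive design points with probability tending to one. Jointly with the convergence in Theorem \ref{thm:limit},
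\[
\bigg(\frac{\hu-m_0}{r_n},\ \frac{\hv-m_0}{r_n},\ \frac{\widehat J}{\beta_n}\bigg)\rightsquigarrow(\U_\alpha,\V_\alpha,\J_\alpha).
\]
\end{enumerate}
\end{theorem}

The proofs for this section are in Appendix \ref{app:pivot}.

\begin{remark}\label{rem:slope}
By part (2), the largest slope of $\hf$ has exact order $n\beta_n$, which is $n^{4/7}$ when $\alpha=3$. The plug-in estimator of the peak growth rate therefore diverges. A consistent replacement is given in Section \ref{sec:level}.
\end{remark}

\subsection{Asymptotically pivotal LNE theory I: The inflection point}
We propose the CI
\begin{equation}\label{CI}
\mathcal I_n^{\mathrm m}(c)=\big[\hm\pm c\,(\hv-\hu)\big],
\end{equation}
which rests on the following result.

\begin{theorem}\label{thm:pivot}
Under Assumptions \ref{A}--\ref{D},
\[
\frac{\hm-m_0}{\hv-\hu}\rightsquigarrow\M_\alpha\equiv\frac{\T_\alpha}{\V_\alpha-\U_\alpha}.
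\]
The law of $\M_\alpha$ is symmetric and has no atoms.
\end{theorem}

Because there are no atoms, every confidence level can be attained.

\begin{theorem}\label{thm:CI}
Let Assumptions \ref{A}--\ref{D} hold, let $\delta\in(0,1)$, and choose $c_\delta$ with $\Prob(|\M_\alpha|>c_\delta)=\delta$. Then
\[
\Prob\big(m_0\in\mathcal I_n^{\mathrm m}(c_\delta)\big)\to1-\delta,\qquad
r_n^{-1}\big|\mathcal I_n^{\mathrm m}(c_\delta)\big|\rightsquigarrow2c_\delta(\V_\alpha-\U_\alpha).
\]
\end{theorem}

The length is thus of the same order as that of an oracle interval based on Theorem \ref{thm:limit}, also in its dependence on $\sigma$, $\pi(m_0)$ and $\kappa_0$. By Theorem \ref{thm:pivot}, $c_\delta$ can be approximated once and for all by simulating from any single model with the given $\alpha$. We do not tabulate it here.

If $\alpha$ is unknown, the symmetry of $\T_\alpha$ allows the use of the sample splitting method of Kuchibhotla, Balakrishnan and Wasserman \cite{KBW}.

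\begin{corollary}\label{cor:split}
Let Assumptions \ref{A}--\ref{C} hold and fix $k\ge2$. Let $\hm^{(j)}$ be computed from the observations with $i\equiv j$ modulo $k$. Whatever the value of $\alpha$, the interval $[\min_j\hm^{(j)},\max_j\hm^{(j)}]$ has length $\mathcal O_{\mathbf P}(r_n)$ and covers $m_0$ with probability tending to $1-2^{1-k}$.
\end{corollary}

\subsection{Asymptotically pivotal LNE theory II: The level and the peak growth rate}\label{sec:level}
We estimate $f_0(m_0)$ by $\hf(\hm)$, and $f_0'(m_0)$ by the chord slope $\widehat s=\{\hf(\hv)-\hf(\hu)\}/(\hv-\hu)$. The corresponding CIs are
\[
\mathcal I_n^{(0)}(c)=\big[\hf(\hm)\pm c\,\{\hf(\hv)-\hf(\hu)\}\big],\qquad
\mathcal I_n^{(1)}(c)=\big[\widehat s\pm c\,\widehat J/(\hv-\hu)\big].
\]

\begin{theorem}\label{thm:level}
Let Assumptions \ref{A}--\ref{D} hold.
\begin{enumerate}
\item If $\alpha>1$, then jointly with the convergence in Theorem \ref{thm:pivot},
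\[
\frac{\hf(\hm)-f_0(m_0)}{\hf(\hv)-\hf(\hu)}\rightsquigarrow\M_\alpha,\qquad
\frac{\widehat s-f_0'(m_0)}{\widehat J/(\hv-\hu)}\rightsquigarrow\mathbb L_\alpha^{(1)}\equiv\frac{\G_\alpha(\V_\alpha)-\G_\alpha(\U_\alpha)}{\J_\alpha}.
\]
In particular, $\mathcal I_n^{\mathrm m}(c_\delta)\times\mathcal I_n^{(0)}(c_\delta)$ covers $(m_0,f_0(m_0))$ with probability tending to $1-\delta$.
\item If $\alpha<1$, the first ratio in (1) converges weakly to
\[
\mathbb L_\alpha^{(0)}\equiv\frac{\G_\alpha(\T_\alpha-)}{\G_\alpha(\V_\alpha)-\G_\alpha(\U_\alpha)}.
\]
\end{enumerate}
\end{theorem}

It follows that the coverage of $\mathcal I_n^{(1)}(c)$ for $\alpha>1$, and of $\mathcal I_n^{(0)}(c)$ for $\alpha<1$, tends to $\Prob(|\mathbb L_\alpha^{(i)}|\le c)$, with $i=1$ and $i=0$ respectively, at every $c$ that is not an atom of $|\mathbb L_\alpha^{(i)}|$.

\section{A separation estimate for random walks}\label{sec:rw}

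The jump of the LSE sits at an approximate local minimum of the partial sums of the errors. A second kink close to it would force a near tie. The next result, proved in Appendix \ref{app:rw}, rules this out uniformly in the location.

Let $(Z_k)_{k\in\mathbb Z}$ have i.i.d.\ increments with mean $0$, variance $1$ and no atoms. Given $K,N\ge1$, call $i$ a \emph{near-minimum} if
\[
Z_k-Z_i\ge-K|k-i|/\sqrt N\qquad\text{whenever }|k-i|\le N/K .
\]

\begin{theorem}\label{thm:rw}
Let $E_N(\eta)$ be the event that there are a near-minimum $i$ with $|i|\le2KN$ and an index $j$ such that $0<|j-i|\le\eta N$ and $Z_j-Z_i\le K|j-i|/\sqrt N$. For every $K$,
\[
\lim_{\eta\downarrow0}\limsup_{N\to\infty}\Prob(E_N(\eta))=0 .
\]
\end{theorem}

\appendix

\section{Proof of results in Section \ref{sec:limit}}\label{app:limit}

\subsection{Preliminaries}\label{app:prelim}

\subsubsection*{Local coordinates}
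Let $N=n\pi(m_0)r_n$, so that $N\to\infty$ and $\beta_n=\sigma/\sqrt N$. Put $t_i=(X_i-m_0)/r_n$ and $\nu_n=N^{-1}\sum_i\delta_{t_i}$, and call $[t_i,t_{i+1})$ the $i$th \emph{cell}. If $r_nT_n\to0$, the cells meeting $[-T_n,T_n]$ have length $(1+o(1))/N$, uniformly. The local version of a function $f$ is
\[
f^{\mathrm{loc}}(t)=\{f(m_0+r_nt)-f_0(m_0)-s_0r_nt\}/\beta_n .
\]
Write $g_n=\hf^{\mathrm{loc}}$, and let $m_n,m_n^+,u_n,v_n$ be the local coordinates of $\hm,\hm^+,\hu,\hv$. The local data are $y(t_i)=f_0^{\mathrm{loc}}(t_i)+\xi_i/\beta_n$. Let $W_n$ and $S_n$ be the right-continuous functions that vanish at $0$ and satisfy
\[
dW_n=\sum_i\frac{\xi_i}{\sigma\sqrt N}\,\delta_{t_i},\qquad dS_n=y\,d\nu_n=f_0^{\mathrm{loc}}\,d\nu_n+dW_n .
\]
The cumulative residuals are
\[
R_n(t)=\int_{(-\infty,t]}(y-g_n)\,d\nu_n,\qquad D_n(t)=\int_{m_n}^tR_n .
\]
Constants can be added to $\hf$, so the residuals sum to zero. Suppose $w$ is right-continuous of bounded variation, and $g_n+w$ is the local version of an S-shaped function. Expanding the sum of squares and integrating by parts gives
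\begin{equation}\label{basic}
\frac12\int w^2\,d\nu_n+\int R_n(t-)\,dw(t)\ \ge\ 0 .
\end{equation}

The next lemma is a form of the splitting property in \cite[Proposition 4]{F}.

\begin{lemma}\label{lem:kkt}
Suppose $\hf$ is not constant. Then $R_n=0$ on $[m_n,m_n^+)$, $D_n\le0$ on $[t_1,m_n^+]$, $D_n\ge0$ on $[m_n,t_n]$, and $D_n=0$ at every kink. Consequently, at kinks $a\le m_n$ and $b\ge m_n^+$,
\begin{equation}\label{signs}
R_n(a-)\ge0\ge R_n(a),\qquad R_n(b-)\le0\le R_n(b).
\end{equation}
\end{lemma}

\begin{proof}
Let $[a,b]\subset[t_1,t_n]$ meet the steepest piece. Raising the slope by $\epsilon>0$ on $[a,b]$ keeps it nonnegative and unimodal. Letting $\epsilon\downarrow0$ in \eqref{basic} gives $\int_a^bR_n\ge0$. If $[a,b]$ corresponds to a nonempty level set $\{\hf'>\lambda\}$ with $\lambda\ge0$, the slope can also be lowered slightly, so $\int_a^bR_n=0$.

The steepest piece is such a level set, and $R_n$ has nonnegative integral over each of its subintervals. Hence $R_n=0$ on it, and the signs of $D_n$ follow. Every kink is an endpoint of such a level set $[a,b]$, and $D_n(a)\le0\le D_n(b)=D_n(a)$. Finally, \eqref{signs} holds because the kinks are local extrema of $D_n$.
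\end{proof}

\subsubsection*{Reduction to deterministic sequences}
By Donsker's theorem $W_n\rightsquigarrow\B$. Since $\operatorname{Var}W_n(t)\le C(1+|t|)$, Kolmogorov's inequality on dyadic blocks shows that $A_n=\sup_t|W_n(t)|/(1+|t|)$ is tight. A sequence of realizations of the data, possibly along a subsequence of $n$, is called \emph{regular with limit $W$} if:
\begin{enumerate}
\item[(R1)] $W_n$ converges locally uniformly to the path $W$, and $\sup_nA_n<\infty$;
\item[(R2)] the left side of \eqref{consistency} tends to $0$.
\end{enumerate}
Write $\omega_k=W_n(t_k)$. The sequence is \emph{strongly regular} if in addition:
\begin{enumerate}
\item[(R3)] for each integer $K\ge1$ there is $\eta>0$ such that the following holds for all large $n$. If $|t_i|\le K$ and $\omega_k-\omega_i\ge-K|k-i|/N$ for all $|k-i|\le N/K$, then $\omega_j-\omega_i>K|j-i|/N$ for all $0<|j-i|\le\eta N$.
\end{enumerate}
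Let $\eta_n(K)$ be the supremum of the $\eta\le1$ for which this implication holds at stage $n$. Under Assumption \ref{D}, $1/\eta_n(K)$ is tight by Theorem \ref{thm:rw}.

Apply the theorems of Prokhorov and Skorokhod to $W_n$, $A_n$, the left side of \eqref{consistency} and, under Assumption \ref{D}, the variables $1/\eta_n(K)$. Then draw the data from their conditional law given these quantities. This shows that every subsequence has a further subsequence that can be realized on one Polish probability space, so as to be almost surely regular with limit $\B$, and strongly regular under Assumption \ref{D}. We call this \emph{the coupling}. It suffices to prove almost sure convergence in the coupling.

\subsubsection*{Rescaling and compactness}
Along a regular sequence, $S_n\to W+\int_0^\cdot g_\alpha$ locally uniformly. \emph{Rescaling by $T$} means replacing $g_n,\nu_n,S_n,R_n,D_n$ by
\[
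T^{-\alpha}g_n(T\cdot),\quad T^{-1}\nu_n(T\cdot),\quad T^{-\alpha-1}S_n(T\cdot),\quad T^{-\alpha-1}R_n(T\cdot),\quad T^{-\alpha-2}D_n(T\cdot).
\]
This preserves Lemma \ref{lem:kkt}. If we rescale by $T_n\to\infty$ with $r_nT_n\to0$, then $\nu_n$ tends to Lebesgue measure, and Assumption \ref{A} and (R1) give
\begin{equation}\label{blowdown}
S_n\to\int_0^\cdot g_\alpha\quad\text{locally uniformly.}
\end{equation}

\begin{lemma}\label{lem:compact}
Consider a regular sequence. Suppose that $m_n^+\to m$, that $m_n$ is bounded, and that for every large $K$ the $g_n$ are eventually uniformly bounded on $\{K\le|t|\le K+2\}$. Then, along a subsequence, $g_n$ converges to some $g\in\cS_m$ uniformly on compact sets not containing $m$, with locally bounded values and total variations. Moreover $R_n\to R$ and $D_n\to D$ locally uniformly, and $(g,m)$ satisfies (S2). The same holds after rescaling as in \eqref{blowdown}, with $W=0$.
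\end{lemma}

\begin{proof}
By convexity and concavity, the slopes at $\pm(K+1)$ are bounded by some $C_K$. As $g_n'$ is unimodal, $g_n(t)+C_Kt$ is nondecreasing on $[-K-1,K+1]$. Helly's theorem gives the first claim. The convergence of $R_n$ and $D_n$ follows from that of $S_n$, since $R_n(m_n^+-)=D_n(m_n^+)=0$. Every kink of $g$ is a limit of kinks of $g_n$, so Lemma \ref{lem:kkt} gives (S2).
\end{proof}

\subsection{Localization}
Throughout this subsection we fix a regular sequence. The first lemma adapts the classical argument of Mammen \cite{Mam} and Groeneboom, Jongbloed and Wellner \cite{GJWb} for the gap between kinks.

\begin{lemma}\label{lem:far}
Let $T_n\to\infty$, $r_nT_n\to0$ and $[m_n,m_n^+]\subset[-T_n,T_n]$. After rescaling by $T_n$, $g_n\to g_\alpha$ locally uniformly on $\{|t|>1\}$.
\end{lemma}

\begin{proof}
By symmetry it is enough to consider $t>1$.

(\textbf{Step 1}). We show that for $1<s<s'$ the interval $(sT_n,s'T_n)$ contains a kink for all large $n$. Otherwise, along a subsequence, it lies in a maximal linear piece $[a_n,b_n]$ with $m_n^+\le a_n\le sT_n$. We have $r_nb_n\to0$, since otherwise (R2) would make $f_0$ affine to the right of $m_0$. So $a_n$ and $b_n$ are kinks. Rescale by $b_n$. We may assume that the piece then tends to $[a,1]$, with $-1/s'\le a\le s/s'$, and thus $|a|<1$.

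Let $P_n$ be the monic quadratic orthogonal to the affine functions with respect to $\nu_n$ on $[a_n,b_n]$. Its zeros lie in this interval, so it is nonnegative at both endpoints. As $g_n$ is affine there, Lemma \ref{lem:kkt} gives
\begin{align*}
\int_{[a_n,b_n]}P_n\,dS_n&=\int_{[a_n,b_n]}P_n\,dR_n\\
&=P_n(b_n)R_n(b_n)-P_n(a_n)R_n(a_n-)+2\int_{a_n}^{b_n}D_n\ \ge\ 0 .
\end{align*}
The $P_n$ converge to $Q''/12$, where $Q(t)=(t-a)^2(1-t)^2$. By \eqref{blowdown}, $\int_a^1Q''g_\alpha\ge0$. On the other hand the midpoint $c=(1+a)/2$ is positive, and $Q'$ is odd about $c$. Hence
\[
\int_a^1Q''g_\alpha=-\int_a^1Q'g_\alpha'=\int_0^{1-c}|Q'(c+x)|\,\{g_\alpha'(c+x)-g_\alpha'(c-x)\}\,dx<0,
\]
which is a contradiction.

(\textbf{Step 2}). Rescale by $T_n$. Given $1<a<b$, Step 1 provides kinks $a_n\to a$ and $b_n\to b$. By \eqref{signs},
\[
\int_{(a_n,b_n)}(y-g_n)\,d\nu_n\le0\le\int_{[a_n,b_n]}(y-g_n)\,d\nu_n .
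\]
By \eqref{blowdown}, the averages of $y$ over both sets tend to the average of $g_\alpha$ over $[a,b]$. The continuous function $g_n$ therefore comes within $o(1)$ of this average somewhere in $[a_n,b_n]$. Shrinking $[a,b]$, we find for each $t>1$ points $x_n\to t$ with $g_n(x_n)\to g_\alpha(t)$. For concave functions this implies locally uniform convergence.
\end{proof}

The next lemma removes the logarithm from \eqref{known}.

\begin{lemma}\label{lem:tight}
The sequences $m_n$ and $m_n^+$ are bounded.
\end{lemma}

\begin{proof}
Suppose $T_n=\max(m_n^+,-m_n)\to\infty$ along a subsequence. By symmetry assume $T_n=m_n^+$. By (R2), $r_nT_n\to0$. Rescale by $T_n$. Lemmas \ref{lem:compact} and \ref{lem:far} give a limit $g\in\cS_1$ that equals $g_\alpha$ on $\{|t|>1\}$ and satisfies (S2) with $W=0$. Put $e=g-g_\alpha$. Then $e(1-)\le e(1+)=0$, and
\[
D(t)=-\int_t^1(x-t)e(x)\,dx\le0\qquad(t<1).
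\]
The function $e$ is strictly convex on $[0,1)$. If $e(t)\le0$ for some $t\in[0,1)$, then $e<0$ on $(t,1)$ and $D(t)>0$, which is impossible. So $e>0$ and $D<0$ on $[0,1)$.

Let $a$ be the last kink of $g$ below $1$. It exists because $g=g_\alpha$ on $(-\infty,-1)$, and $a<0$ because $D$ vanishes at kinks. Since $D(a)=D'(a)=0$, the function $e$ is orthogonal to the affine functions on $(a,1)$. Also $g$ is affine on $[a,1)$, so $e$ is concave on $[a,0]$, with $e(0)>0$. Hence for some $z\in[a,0)$ we have $e\le0$ on $(a,z)$ and $e>0$ on $(z,1)$. Then $\int_a^1(x-z)e(x)\,dx>0$, contradicting orthogonality.
\end{proof}

\begin{proposition}\label{prop:cluster}
Every subsequence of $(g_n,m_n^+)$ has a further subsequence that converges, in the sense of Lemma \ref{lem:compact}, to a solution $(g,m)$ for $W$.
\end{proposition}

\begin{proof}
(\textbf{Step 1}: (S1) and (S2)). For every $\epsilon>0$ there is $T_0$ such that
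\[
\limsup_n\sup_{T_0\le|t|\le T_1}|g_n(t)/g_\alpha(t)-1|\le\epsilon\qquad\text{for all }T_1 .
\]
If not, we could find $n_k\uparrow\infty$ and points $x_k$ with $|x_k|\ge k$ and $r_{n_k}|x_k|\le1/k$ at which the bound fails. This contradicts Lemma \ref{lem:far} with scale $|x_k|/2$, which applies by Lemma \ref{lem:tight}. Now Lemma \ref{lem:compact} gives a limit satisfying (S1) and (S2).

(\textbf{Step 2}: gluing). Let $w$ be rapidly decaying, with $f=g+w\in\cS$. We flatten $f$ slightly so that it crosses $g_n$ in the right directions. For large $T$ put
\[
\ell_T(t)=t\,g_\alpha(T)/T,\qquad f_T=f+T^{-2\alpha-2}(\ell_T-f)\in\cS .
\]
The odd function $\ell_T-g_\alpha$ is a negative multiple of $T^\alpha$ at $T/2$, and a positive multiple at $2T$. By (S1) and the decay of $w$, for large $T$,
\[
f_T<g\ \text{ at }T/2\text{ and }-2T,\qquad f_T>g\ \text{ at }2T\text{ and }-T/2 .
\]
Fix such a $T$, with $T/2$ exceeding the absolute values of the inflection points of $f$ and $g$. For large $n$ the same inequalities hold with $g_n$ in place of $g$. Define
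\[
k_n=\begin{cases}
f_T&\text{on }[-T/2,T/2],\\
\min(f_T,g_n)&\text{on }[T/2,2T],\\
\max(f_T,g_n)&\text{on }[-2T,-T/2],\\
g_n&\text{elsewhere.}
\end{cases}
\]
Near each of the four junctions the adjacent definitions agree, so $k_n$ is convex to the left of the inflection point of $f$ and concave to its right.

We check that $k_n$ is the local version of a nondecreasing function. It is enough to check this for $f_T$ on $[-2T,2T]$. If $\alpha>1$, the slope of $f_T$ is bounded below there, while $s_0r_n/\beta_n\to\infty$. If $\alpha<1$, then $f\in\cS$ and $f(\pm\infty)=\pm\infty$ force $f$ to be nondecreasing, and $\ell_T$ is increasing.

(\textbf{Step 3}: (S3)). We may thus apply \eqref{basic} to $w_n=k_n-g_n$. These functions are supported in $[-2T,2T]$ and have bounded total variations. They converge, uniformly away from $m$, to the function $w_T$ defined in the same way from $g$. As $R_n\to R$ locally uniformly and $R$ is continuous, we get $\Delta(w_T)\ge0$. On $[-2T,2T]$, the supremum and the total variation of $w_T-w$ are $\mathcal O(T^{-\alpha-2})$, while $|R|=\mathcal O(T^{\alpha+1})$. Since $w$ is rapidly decaying, $\Delta(w_T)\to\Delta(w)$ as $T\to\infty$.
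\end{proof}

\subsection{Two properties of solutions}
Call a path $W$ \emph{rough} if for every $K$ there is $\delta>0$ such that
\[
\inf_{c\in\R}\int_I|W-c|>K|I|^2\qquad\text{for all intervals }I\subset[-K,K]\text{ with }0<|I|\le\delta .
\]
Brownian paths are almost surely rough (Lemma \ref{lem:BM}). Since $R-W$ is locally Lipschitz, $R$ has the same property when $W$ is rough. In particular $R$ is then constant on no interval.

\begin{lemma}\label{lem:jump}
If $(g,m)$ is a solution for a rough path, then $J=g(m)-g(m-)>0$ and $p=\sup_{t\ne m}g'(t)<\infty$.
\end{lemma}

\begin{proof}
By (S1), $g$ is not affine on any half-line. For $\lambda<p$ sufficiently close to $p$, the closure $I_\lambda$ of $\{t\neq m:g'(t)>\lambda\}$ is therefore a bounded nondegenerate interval containing $m$. Each of its endpoints is $m$ or a kink, so $\int_{I_\lambda}R=0$ by (S2). Let $\mu_\lambda=(g'-\lambda)_+\,dt+J\delta_m$, and let $J_\lambda>0$ be its mass. Integrating over the levels above $\lambda$ and using $R(m)=0$ gives $\int R\,d\mu_\lambda=0$.

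For $t\in I_\lambda$, let $w$ be the compactly supported function with $dw=J_\lambda\delta_t-\mu_\lambda$. Then $g+w$ has slope $\min(g',\lambda)$ and an upward jump at $t$, so it lies in $\cS_t$. Also $|w|\le J_\lambda$ on $I_\lambda$, and $w=0$ elsewhere. By (S3), $R(t)\ge-J_\lambda|I_\lambda|/2$. As $R$ integrates to zero over $I_\lambda$,
\[
\int_{I_\lambda}|R|\le J_\lambda|I_\lambda|^2 .
\]
As $\lambda\uparrow p$, the masses $J_\lambda$ decrease and the $I_\lambda$ decrease to an interval $I$. Roughness forces $|I|>0$, and hence $p<\infty$. If $J=0$, then $J_\lambda\to0$ and $R=0$ on $I$, which roughness excludes.
\end{proof}

The second property makes different solutions comparable. Its proof is an energy estimate of the Caccioppoli type familiar from elliptic equations.

\begin{lemma}\label{lem:decay}
Let $(g,m)$ and $(\tilde g,\tilde m)$ be solutions for $W$ and $\widetilde W$, and put $w=\tilde g-g$.
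\begin{enumerate}
\item If $\widetilde W-W$ is constant near $+\infty$, then for every $k$,
\[
\sup_{[T,2T]}|w|+\int_T^{2T}|w'|=\mathcal O(T^{-k})\qquad(T\to\infty).
\]
The same holds at $-\infty$.
\item If both paths are rough, $\tilde m=m$, and $\widetilde W-W$ is constant on $(-\infty,m]$, then $w=0$ on $(-\infty,m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E=D-\widetilde D$. On an interval where $\widetilde W-W$ is constant, and which lies on the same side of both $m$ and $\tilde m$, we have $E''=w$. There (S2) gives
\[
E\,dw'=D\,d\tilde g'+\widetilde D\,dg'\le0 .
\]
For a smooth cutoff $\chi\ge0$ supported in such an interval, it follows that $\int(\chi E)''w=\int\chi E\,dw'\le0$. Therefore
\begin{equation}\label{cacc}
\int\chi w^2\le\int\big(2|\chi'E'|+|\chi''E|\big)|w| .
\end{equation}

(1) Fix $\epsilon>0$. By (S1), for large $T$ the interval $[T,(1+\epsilon)T]$ contains a kink of $g$, where $E\le0$, and a kink of $\tilde g$, where $E\ge0$. So it contains a zero of $E$. For large $j$ we can thus cut $[2^{j-1},2^{j+2}]$ into intervals of length $\mathcal O(\epsilon2^j)$, each containing two zeros of $E$ and hence a zero of $E'$. In $L^2$ of each such interval,
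\[
\|E'\|\le C\epsilon2^j\|w\|,\qquad\|E\|\le C\epsilon^24^j\|w\| .
\]
Take $\chi$ supported in $[2^{j-1},2^{j+2}]$ and equal to $1$ on $[2^j,2^{j+1}]$, with $|\chi'|\le C2^{-j}$ and $|\chi''|\le C4^{-j}$. Write $e_j=\int_{2^j}^{2^{j+1}}w^2$. Since $\epsilon$ is arbitrary, \eqref{cacc} shows that for every $\Lambda>1$ there is $j_0$ with
\[
e_j\le\Lambda^{-1}\max(e_{j-1},e_j,e_{j+1})\qquad(j>j_0).
\]
By (S1), $e_j\le C_0^{\,j}$ for some $C_0\ge1$ and all $j\ge1$. Iterating $j-j_0$ times gives $e_j\le\Lambda^{j_0-j}C_0^{2j}$. So $e_j$ decays faster than every power of $2^{-j}$.

By concavity and (S1), both $\sup|w'|$ and $\int|dw'|$ over $[T,2T]$ grow at most polynomially. The first bound turns the $L^2$ decay into decay of $\sup|w|$. The identity $\int w'^2=[ww']-\int w\,dw'$ then gives the decay of $\int|w'|$.

(2) Work on $(-\infty,m)$, with $\chi=1$ on $[-T,m]$ and $\chi=0$ below $-2T$. The boundary terms at $m$ vanish, because $E(m)=E'(m)=0$ and $w'$ is bounded near $m$ by Lemma \ref{lem:jump}. So \eqref{cacc} still holds. Its right side tends to $0$ as $T\to\infty$, by (1) and the polynomial growth of $E$ and $E'$.
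\end{proof}

\subsection{Proof of Theorems \ref{thm:process} and \ref{thm:limit}}\label{app:unique}

(\textbf{Step 1}: existence). Take the coupling for any one model satisfying Assumptions \ref{A}--\ref{D}, for example one with Gaussian errors and $X_i=i/n$. By Proposition \ref{prop:cluster}, on a Borel event of probability one the sequence $(g_n,m_n^+)$ has cluster points in $L^1_{\mathrm{loc}}\times\R$, and each is a solution for $\B$. The set of pairs consisting of a sample point in this event and a cluster point is Borel. Its image in the space of triples $(W,g,m)$ is analytic, and the projection of this image on $W$ has full Wiener measure.

The Jankov--von Neumann theorem says that an analytic set admits a universally measurable selection \cite[Theorems 18.1 and 21.10]{Kec}. We obtain a Borel set $\mathcal W$ of rough paths, of full measure, and a Borel map $W\mapsto(g_W,m_W)$ that assigns a solution to each $W\in\mathcal W$.

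(\textbf{Step 2}: monotonicity). For $h\in C_c^\infty(\R)$ write $W^h=W+\int_0^\cdot h$. Let $W\in\mathcal W$ and $g=g_W$. Call $f\in\cS$ a \emph{minimizer for $W$} if $f-g$ is rapidly decaying and $\Delta(f-g)=0$. Let $\tilde g$ be any solution for $W^h$, with functional $\widetilde\Delta$, and put $w=\tilde g-g$. By Lemma \ref{lem:decay}(1), $w$ is rapidly decaying. The function $\widetilde R-R$ has derivative $h-w$. Integrating by parts, we get for every rapidly decaying $z$
\[
\Delta(w+z)-\Delta(w)=\widetilde\Delta(z)+\int hz .
\]
If $f$ is a minimizer for $W$, the choice $z=f-\tilde g$ gives
\begin{equation}\label{mono}
\int h\,(\tilde g-f)=\Delta(\tilde g-g)+\widetilde\Delta(f-\tilde g)\ \ge\ 0 ,
\end{equation}
both terms being nonnegative by (S3). Taking $f=g$, we also see that
\begin{equation}\label{equality}
\int h\,(\tilde g-g)=0\quad\Longrightarrow\quad\tilde g\text{ is a minimizer for }W .
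\end{equation}
With $h=0$, this shows that every solution for $W$ is a minimizer.

(\textbf{Step 3}: uniqueness). This step is in the spirit of the uniqueness of maximizers of Gaussian processes \cite{KP}. Fix $h$ and let $\phi(W)=\int hg_W$. By \eqref{mono}, $\epsilon\mapsto\phi(W^{\epsilon h})$ is nondecreasing wherever it is defined. By the Cameron--Martin theorem, almost every $W$ satisfies $W^{\epsilon h}\in\mathcal W$ for all rational $\epsilon$. Among these paths, consider the Borel set on which
\[
\inf_{\epsilon\in\mathbb Q,\ \epsilon>0}\big\{\phi(W^{\epsilon h})-\phi(W^{-\epsilon h})\big\}>0 .
\]
A monotone function has countably many jumps, so this set meets each line $\{W^{\epsilon h}:\epsilon\in\R\}$ in a countable set. By Lemma \ref{lem:CM} it is null.

By \eqref{mono}, every minimizer $f$ for $W$ satisfies $\phi(W^{-\epsilon h})\le\int hf\le\phi(W^{\epsilon h})$ for rational $\epsilon>0$. So, outside a null set, $\int hf=\phi(W)$. Let $h$ range over a countable family that separates locally integrable functions. We conclude that on a Borel set $\mathcal W_1\subset\mathcal W$ of full measure, $g_W$ is the only minimizer, and hence the only solution. By Lemma \ref{lem:jump}, it jumps at its inflection point, which is therefore unique too. Set $(\G_\alpha,\T_\alpha)=(g_\B,m_\B)$.

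(\textbf{Step 4}: the remaining claims of Theorem \ref{thm:process}). If $(g,m)$ is a solution for $W$, then the right-continuous version of $-g(-\cdot)$, with inflection point $-m$, is a solution for $W(-\cdot)$. This gives the symmetry.

Call $t$ a \emph{touch time} of $W$ if $s^{-2}\int_t^{t+s}\{W(x)-W(t)\}\,dx$ is bounded above or bounded below as $s\downarrow0$. At a zero $t$ of $D$ we have $R(t)=0$, and $D$ keeps one sign just to the right of $t$. So every zero of $D$, and in particular every kink, is a touch time. By Lemma \ref{lem:BM}, $0$ is almost surely not a touch time. Hence $\G_\alpha$ is affine near $0$.

(\textbf{Step 5}: convergence). Take the coupling for the model of Theorem \ref{thm:limit}. By Proposition \ref{prop:cluster} and uniqueness, $(g_n,m_n^+)\to(\G_\alpha,\T_\alpha)$ almost surely. If $m_n$ had a cluster point $m'<\T_\alpha$, Lemma \ref{lem:kkt} would give $R=0$ on $(m',\T_\alpha)$, contrary to roughness. So $m_n\to\T_\alpha$. Near $0$ the functions $g_n$ are convex or concave and converge uniformly to an affine function. Hence $g_n(0)\to\G_\alpha(0)$ and $g_n'(0)\to\G_\alpha'(0)$. \qed

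\section{Proof of results in Section \ref{sec:pivot}}\label{app:pivot}

\subsection{Proof of Theorem \ref{thm:shape}}

\emph{Idea and difficulty.} The position of a kink is not a continuous functional of $g_n$. Following the dual characterization of Deng, Han and Sen \cite{DHS}, we bound it from one side through $g_n$, and from the other through the zeros of $D_n$. This needs two further facts: no kinks collapse onto the jump, and every zero of $D$ is a kink.

\begin{lemma}\label{lem:micro}
Consider a strongly regular sequence with a rough limit $W$, along which $(g_n,m_n^+)$ converges to a solution $(g,m)$. Then:
\begin{enumerate}
\item the steepest piece is a single cell for all large $n$;
\item $\liminf(m_n-u_n)>0$ and $\liminf(v_n-m_n^+)>0$;
\item $g_n(m_n)\to g(m-)$ and $g_n(m_n^+)\to g(m)$;
\item $m$ is a strict local minimizer of $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
(\textbf{Step 1}: moving the jump). Let $J>0$ and $p<\infty$ be as in Lemma \ref{lem:jump}, and fix $\lambda>\max(p,0)$. Let $I_n$ be the closure of $\{g_n'>\lambda\}$. For $t\ne m$ we have $\limsup g_n'(t)\le p$, and $g_n'\ge-C$ on $[m-1,m+1]$. Hence $I_n$ shrinks to $m$, and
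\[
J_n\equiv\int(g_n'-\lambda)_+\to J .
\]
For large $n$, $I_n$ is an interval that contains the steepest piece and has kinks as endpoints. Integrating over levels, Lemma \ref{lem:kkt} gives $\int R_n\,(g_n'-\lambda)_+=0$.

Let $t$ be interior to a cell, with $|t-m|\le\epsilon_0$. Let $\Lambda$ be the smallest interval containing $I_n$ and $t$, and put $e_n=\int_\Lambda(\lambda-g_n')_+\le C|\Lambda|$. We choose $\epsilon_0\in(0,1)$ so small that $J_n-e_n\ge J/2$ for large $n$. Replace the slope of $g_n$ on $\Lambda$ by $\lambda$, and insert a jump of size $J_n-e_n$ at $t$. The result is the local version of an S-shaped function. It agrees with $g_n$ outside $\Lambda$, and differs from it by at most $J_n$ on $\Lambda$. By \eqref{basic},
\[
0\le\tfrac12J_n^2\,\nu_n(\Lambda)+(J_n-e_n)R_n(t)+e_n\sup_\Lambda|R_n| .
\]
As $\Lambda$ contains a cell, $\nu_n(\Lambda)\le C|\Lambda|$. Therefore
\begin{equation}\label{nearmin}
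R_n(t)\ge-C|\Lambda| .
\end{equation}

(\textbf{Step 2}: a near tie). Let $[a_n,b_n]\supset I_n$ be any intervals with kinks as endpoints and with $b_n-a_n\to0$. Say $[a_n,b_n)$ consists of the $H=o(N)$ cells with indices $k_1,\dots,k_2$. We claim that $H=1$ for all large $n$.

Let $k_0$ be the index of the first cell of the steepest piece. By Lemma \ref{lem:kkt}, $R_n(t_{k_0})=0$, $R_n(t_{k_1})\le0$ and $R_n(t_{k_2})\le0$. In the window $|k-k_0|\le\epsilon_0N/2$, the functions $g_n$ and $f_0^{\mathrm{loc}}$ are bounded, so
\[
R_n(t_k)=\omega_k-\omega_{k_0}+\mathcal O(|k-k_0|/N).
\]
Together with \eqref{nearmin}, this gives a constant $C_1>0$ such that, in the window,
\begin{equation}\label{tie}
\omega_k-\omega_{k_0}\ge-\frac{C_1(H+|k-k_0|)}N,\qquad\max(\omega_{k_1},\omega_{k_2})-\omega_{k_0}\le\frac{C_1H}N .
\end{equation}
Let $i$ minimize $\omega_k+2C_1|k-k_0|/N$ over the window. Comparing with $k=k_0$ and using \eqref{tie} gives $|i-k_0|\le H$. Hence, for large $n$,
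\[
\omega_k-\omega_i\ge-2C_1|k-i|/N\qquad\text{whenever }|k-i|\le\epsilon_0N/4 .
\]
If $H\ge2$, some $j\in\{k_1,k_2\}$ satisfies $H/4\le|j-i|\le2H$. Then $j\ne i$, and \eqref{tie} yields
\[
\omega_j-\omega_i\le3C_1H/N\le12C_1|j-i|/N .
\]
For large $n$ this contradicts (R3) with $K\ge\max(12C_1,4/\epsilon_0,|m|+1)$. The claim follows.

(\textbf{Step 3}: conclusion). Taking $[a_n,b_n]=I_n$ proves (1), and shows that $I_n$ is the steepest piece. If (2) failed, we could apply Step 2 along a subsequence to $[u_n,m_n^+]$ or to $[m_n,v_n]$, each of which contains at least two cells. On $[m-1,m+1]\setminus I_n$ the slopes of $g_n$ are bounded, which gives (3).

Finally, with $H=1$, \eqref{tie} gives $\omega_k-\omega_{k_0}\ge-2C_1|k-k_0|/N$ in the window. Apply (R3) with $i=k_0$ and let $n\to\infty$. We obtain $W(t)-W(m)\ge K|t-m|$ for $|t-m|<\eta$, which proves (4).
\end{proof}

\begin{lemma}\label{lem:strict}
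Almost surely, every zero of the function $D$ associated with $(\G_\alpha,\T_\alpha)$ is a kink of $\G_\alpha$.
\end{lemma}

\begin{proof}
Let $I$ be a bounded open interval with rational endpoints. Let $A$ be the Borel set of $W\in\mathcal W_1$ for which $g_W$ is affine on $I$ and $D$ has a zero in $I$. It suffices to show that $A$ is null. Take a smooth $\psi$ that is positive on $I$ and zero elsewhere, and put $h=\psi''$.

Suppose that $W$ and $W^{\epsilon h}$ both lie in $A$ for some $\epsilon>0$. Their solutions $g$ and $\tilde g$ are affine on $I$, so $\int h(\tilde g-g)=0$. By \eqref{equality} and the definition of $\mathcal W_1$, $\tilde g=g$. The common jump point lies outside $I$, so $\widetilde D=D+\epsilon\psi$. On $I$ the functions $D$ and $\widetilde D$ are both nonnegative or both nonpositive. In the first case $\widetilde D>0$ on $I$, and in the second $D<0$ on $I$. Both cases are impossible. So $A$ meets each line in the direction $h$ at most once, and Lemma \ref{lem:CM} applies.
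\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:shape}]
Work in the coupling for a model satisfying Assumptions \ref{A}--\ref{D}, and write $(g,m)=(\G_\alpha,\T_\alpha)$. By Lemma \ref{lem:micro}(2), $g$ is affine on a one-sided neighbourhood on each side of $m$. By (S1) it has kinks on both sides. With Lemma \ref{lem:micro}(4), this proves part (1).

The function $g$ is affine on $(m,\limsup v_n)$, so $\limsup v_n\le\V_\alpha$. The point $v^*=\liminf v_n$ exceeds $m$. It is a zero of $D$, because $D_n(v_n)=0$ and $D_n\to D$. By Lemma \ref{lem:strict} it is a kink, so $v^*\ge\V_\alpha$. Thus $v_n\to\V_\alpha$, and likewise $u_n\to\U_\alpha$. Lastly, by Lemma \ref{lem:micro}(1) and (3),
\[
\widehat J/\beta_n=g_n(m_n^+)-g_n(m_n)+\mathcal O\big(1/(n\beta_n)\big)\to\J_\alpha .\qedhere
\]
\end{proof}

\subsection{Proof of Theorems \ref{thm:pivot} and \ref{thm:CI}}
The convergence in Theorem \ref{thm:pivot} follows from Theorems \ref{thm:limit} and \ref{thm:shape}, since $r_n$ cancels in the ratio. The reflection in Step 4 of Appendix \ref{app:unique} maps $(\U_\alpha,\T_\alpha,\V_\alpha)$ to $(-\V_\alpha,-\T_\alpha,-\U_\alpha)$, which gives the symmetry. There is no atom at $0$ by Theorem \ref{thm:process}.

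Let $c\ne0$. For a path $W$, write $(u,m,v)$ for the value of $(\U_\alpha,\T_\alpha,\V_\alpha)$. By Theorem \ref{thm:shape}(1), the event $\{\M_\alpha=c\}$ is covered, up to a null set, by the following Borel sets, indexed by rationals $q'<q$:
\[
A=\{W\in\mathcal W_1:\ m\text{ is the unique minimizer of }W\text{ on }[q',q],\ q<v,\ m=c(v-u)\}.
\]
Take two paths in $A$ with the same increments on $(-\infty,q]$. They have the same $m$. By Lemma \ref{lem:decay}(2) they have the same $u$, and hence the same $v=u+m/c$. Now $v$ is a touch time. So, given the increments before $q$, the set $A$ is contained in the event that one fixed time $v>q$ is a touch time. That event depends only on the increments after $q$, and is null by Lemma \ref{lem:BM}. Fubini's theorem gives $\Prob(\B\in A)=0$. This proves Theorem \ref{thm:pivot}.

Theorem \ref{thm:CI} follows from Theorem \ref{thm:pivot} and from $r_n^{-1}|\mathcal I_n^{\mathrm m}(c_\delta)|=2c_\delta(v_n-u_n)$. \qed

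\subsection{Proof of Corollary \ref{cor:split}}
The $k$ subsamples are independent, and each satisfies Assumptions \ref{A}--\ref{C} with sample size $(1+o(1))n/k$. By Theorems \ref{thm:process} and \ref{thm:limit}, each $\hm^{(j)}-m_0$ is $\mathcal O_{\mathbf P}(r_n)$, and is positive, or negative, with probability tending to $1/2$. The interval misses $m_0$ exactly when all $k$ differences are positive or all are negative. \qed

\subsection{Proof of Theorem \ref{thm:level}}
Put $\rho_n=s_0r_n/\beta_n$. In local coordinates,
\begin{align*}
\frac{\hf(\hm)-f_0(m_0)}{\hf(\hv)-\hf(\hu)}&=\frac{\rho_nm_n+g_n(m_n)}{\rho_n(v_n-u_n)+g_n(v_n)-g_n(u_n)},\\
\frac{\widehat s-s_0}{\widehat J/(\hv-\hu)}&=\frac{g_n(v_n)-g_n(u_n)}{\widehat J/\beta_n}.
\end{align*}
In the coupling, $g_n(u_n)\to\G_\alpha(\U_\alpha)$ and $g_n(v_n)\to\G_\alpha(\V_\alpha)$, while $g_n(m_n)\to\G_\alpha(\T_\alpha-)$ by Lemma \ref{lem:micro}(3). If $\alpha>1$, then $\rho_n\to\infty$. The first ratio then has the same almost sure limit as $m_n/(v_n-u_n)$, which also gives the joint coverage. If $\alpha<1$, then $\rho_n=0$ and $\G_\alpha$ is nondecreasing, so the limiting denominator is at least $\J_\alpha>0$. \qed

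\section{Proof of results in Section \ref{sec:rw}}\label{app:rw}

\subsection{Proof of Theorem \ref{thm:rw}}
Put $c=K/\sqrt N$ and let $\eta\le1/(4K)$. Constants may depend on $K$ and on the law of the increments. Fix $i$. The walks $(Z_{i+k}-Z_i)_{k\ge0}$ and $(Z_{i-k}-Z_i)_{k\ge0}$ are independent, and Lemma \ref{lem:persist} applies to both. Each of them stays above the line $-ck$ for $N/K$ steps with probability at most $C/\sqrt N$.

Consider one of the two walks, and call it $Z$. Let $\tau$ be the first $j\ge1$ with $Z_j\le cj$. Let $\Sigma_j$ be the event that $Z_k\ge-ck$ for all $k\le j$. On $\Sigma_\tau\cap\{\tau\le\eta N\}$, the walk at time $\tau$ is at most $2c\tau$ above the line, and at least $N/(2K)$ steps remain when $N$ is large. By the strong Markov property and Lemma \ref{lem:persist},
\[
\Prob\big(\Sigma_{\lfloor N/K\rfloor},\ \tau\le\eta N\big)\le\frac C{\sqrt N}\,\E\Big[\Big(1+\frac\tau{\sqrt N}\Big);\ \Sigma_\tau,\ \tau\le\eta N\Big].
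\]
Fix an integer $l_0$. The part of the expectation with $\tau\le2^{l_0}$ tends to $0$, because $\Prob(|Z_j|\le cj)\to\Prob(Z_j=0)=0$ for each $j$. For $2^l<\tau\le2^{l+1}$ with $2^l\le N$, Lemma \ref{lem:persist} gives $\Prob(\Sigma_{2^l})\le C2^{-l/2}$. The rest of the expectation is therefore at most
\[
C\sum_{l\ge l_0,\ 2^l\le\eta N}2^{-l/2}\big(1+2^l/\sqrt N\big)\le C\big(2^{-l_0/2}+\sqrt\eta\big).
\]
Multiply by the bound $C/\sqrt N$ for the other walk, and sum over the two sides and the $\mathcal O(N)$ values of $i$. This gives $\limsup_N\Prob(E_N(\eta))\le C(2^{-l_0/2}+\sqrt\eta)$. Now let $l_0\to\infty$ and $\eta\downarrow0$. \qed

\section{Technical lemmas}

The first lemma is a version with drift of a classical persistence bound (see \cite{Koz}). We include a proof.

\begin{lemma}\label{lem:persist}
Let $Z$ be a random walk started at $0$, with i.i.d.\ increments of mean $0$ and variance $1$. There is a constant $C$, depending only on their law, such that for all $x,c\ge0$ and $L\ge1$,
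\[
\Prob\big(x+Z_k+ck\ge0\text{ for all }k\le L\big)\le C(1+x)\big(c+L^{-1/2}\big).
\]
\end{lemma}

\begin{proof}
Let $M_L=\max_{0\le k\le L}(-Z_k-ck)$, so that the probability in question is $\Prob(M_L\le x)$. If $\zeta$ is an independent increment, then $M_{L+1}$ has the law of $(M_L-\zeta-c)_+$. Hence
\[
\E(\zeta-M_L)_+\le\E(\zeta+c-M_L)_+=c+\E M_{L+1}-\E M_L .
\]
The left side is nonincreasing in $L$. Averaging over $0,\dots,L$ and using Doob's inequality $\E M_{L+1}\le2\sqrt{L+1}$, we get $\E(\zeta-M_L)_+\le c+2(L+1)^{-1/2}$. So if $\Prob(\zeta\ge2x_0)\ge p_0$, then
\[
\Prob(M_L\le x_0)\le\{c+2(L+1)^{-1/2}\}/(x_0p_0).
\]
By the central limit theorem, we can choose $x_0,p_0>0$ such that $\Prob(Z_\ell\ge2x_0\sqrt\ell)\ge p_0$ for all $\ell\ge1$. Take the least $\ell\ge1$ with $x\le x_0\sqrt\ell$. Apply the last display to the walk $(Z_{k\ell}/\sqrt\ell)_k$, with drift $c\sqrt\ell$ and $\lfloor L/\ell\rfloor$ steps. This gives $\Prob(M_L\le x)\le\sqrt\ell\,(c+2L^{-1/2})/(x_0p_0)$, and $\sqrt\ell\le1+x/x_0$.
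\end{proof}

\begin{lemma}\label{lem:BM}
Almost surely $\B$ is rough. Each fixed $t$ is almost surely not a touch time of $\B$.
\end{lemma}

\begin{proof}
The first claim follows by the argument of Dvoretzky, Erd\H{o}s and Kakutani \cite{DEK} for nowhere differentiability. For a dyadic interval $Q$ of length $\ell$, let $\zeta_Q$ be the integral of $\B$ over its right half minus the integral over its left half. For fixed $\ell$ these variables are i.i.d.\ $\mathcal N(0,\ell^3/12)$. An interval $I$ with $4\ell\le|I|<8\ell$ contains three consecutive such $Q$. If $\inf_c\int_I|\B-c|\le K|I|^2$, then $|\zeta_Q|\le64K\ell^2$ for all three. The probability that some triple in $[-K,K]$ has this property is $\mathcal O(\ell^{-1}\ell^{3/2})$, which is summable over dyadic $\ell\le1$. The Borel--Cantelli lemma gives roughness.

For the second claim, $s^{-3/2}\int_t^{t+s}\{\B(x)-\B(t)\}\,dx$ has the same nondegenerate centered normal law for all $s>0$. By Blumenthal's zero-one law, as $s\downarrow0$ its upper limit is almost surely positive and its lower limit is almost surely negative.
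\end{proof}

\begin{lemma}\label{lem:CM}
Let $h\in C_c^\infty(\R)$, and let $A$ be a Borel set of paths such that $\{\epsilon:W^{\epsilon h}\in A\}$ is countable for every $W$. Then $\Prob(\B\in A)=0$.
\end{lemma}

\begin{proof}
By Fubini's theorem, $\Prob(\B^{\epsilon h}\in A)=0$ for some $\epsilon$. By the Cameron--Martin theorem, the laws of $\B^{\epsilon h}$ and $\B$ are equivalent.
\end{proof}

\begin{thebibliography}{FCHCS22}

\bibitem[DKM09]{DKM} P.~L. Davies, A. Kovac and M. Meise, \emph{Nonparametric regression, confidence regions and regularization}, Ann. Statist. \textbf{37} (2009), 2597--2625.

\bibitem[DHS20]{DHS} H. Deng, Q. Han and B. Sen, \emph{Inference for local parameters in convexity constrained models}, arXiv:2006.10264 (2020).

\bibitem[DHZ21]{DHZ} H. Deng, Q. Han and C.-H. Zhang, \emph{Confidence intervals for multiple isotonic regression and other monotone models}, Ann. Statist. \textbf{49} (2021), 2021--2052.

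\bibitem[DEK61]{DEK} A. Dvoretzky, P. Erd\H{o}s and S. Kakutani, \emph{Nonincrease everywhere of the Brownian motion process}, Proc. Fourth Berkeley Symp. Math. Statist. Probab., vol.~II, 1961, 103--116.

\bibitem[FCHCS22]{F} O.~Y. Feng, Y. Chen, Q. Han, R.~J. Carroll and R.~J. Samworth, \emph{Nonparametric, tuning-free estimation of S-shaped functions}, J. R. Stat. Soc. Ser. B \textbf{84} (2022), 1324--1352. Results are numbered as in arXiv:2107.07257.

\bibitem[GJW01a]{GJWa} P. Groeneboom, G. Jongbloed and J.~A. Wellner, \emph{A canonical process for estimation of convex functions: the ``invelope'' of integrated Brownian motion $+t^4$}, Ann. Statist. \textbf{29} (2001), 1620--1652.

\bibitem[GJW01b]{GJWb} P. Groeneboom, G. Jongbloed and J.~A. Wellner, \emph{Estimation of a convex function: characterizations and asymptotic theory}, Ann. Statist. \textbf{29} (2001), 1653--1698.

\bibitem[KS13]{KS} N.~N. Kachouie and A. Schwartzman, \emph{Non-parametric estimation of a single inflection point in noisy observed signal}, J. Electr. Electron. Syst. \textbf{2} (2013).

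\bibitem[Kec95]{Kec} A.~S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem[KP90]{KP} J. Kim and D. Pollard, \emph{Cube root asymptotics}, Ann. Statist. \textbf{18} (1990), 191--219.

\bibitem[Koz76]{Koz} M.~V. Kozlov, \emph{On the asymptotic behavior of the probability of non-extinction for critical branching processes in a random environment}, Theory Probab. Appl. \textbf{21} (1976), 791--804.

\bibitem[KBW24]{KBW} A.~K. Kuchibhotla, S. Balakrishnan and L. Wasserman, \emph{The HulC: confidence regions from convex hulls}, J. R. Stat. Soc. Ser. B \textbf{86} (2024), 586--622.

\bibitem[LM17]{LM} X. Liao and M.~C. Meyer, \emph{Change-point estimation using shape-restricted regression splines}, J. Statist. Plann. Inference \textbf{188} (2017), 8--21.

\bibitem[Mam91]{Mam} E. Mammen, \emph{Nonparametric regression under qualitative smoothness assumptions}, Ann. Statist. \textbf{19} (1991), 741--759.

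\bibitem[Ren26]{Ren} H. Ren, \emph{Statistical inference for additive monotone models under the fixed lattice design}, arXiv:2609.08448 (2026).

\end{thebibliography}

\end{document}
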